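\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\abs}[1]{\lvert #1 \rvert}
\newcommand{\inner}[2]{\langle #1,#2 \rangle}
\newcommand{\Gb}{\overline{\mathcal{G}}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Sh}{\mathcal{S}}
\newcommand{\err}{\operatorname{err}}
\newcommand{\tv}{d_{\mathrm{TV}}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title{Optimal Coresets for Gaussian Kernel Density Estimation\\ with Arbitrary Bandwidth Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Gaussian kernel density estimate of a point set $P\subset\R^d$ with bandwidth matrix $T$ is
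\[
\Gb_{P,T}(x)=\frac{1}{\abs{P}}\sum_{p\in P}e^{-\norm{T^{-1}(x-p)}^2}.
\]
For constant $d$ and one matrix $T$ fixed in advance, Tai proved that a subset of $O(1/\eps)$ points reproduces this function with uniform error $\eps$.
We show that a single subset of that size serves all matrices at once.
Its error is at most $\eps$ for isotropic matrices, grows at an optimal rate with the anisotropy of $T$, and never exceeds $\eps^{(d+1)/(2d)}$.
To have error $\eps$ for all matrices of condition number at most $K$, the optimal size is
\[
\Theta\big(\min\{K^{(d-1)/2}/\eps,\ \eps^{-2d/(d+1)}\}\big)
\]
for all $1\le K\le\infty$ and $0<\eps<1$.
More generally, we characterize the error bounds, as functions of the shape of $T$, that subsets of size $O(1/\eps)$ can attain.
\end{abstract}

\section{Introduction}

A kernel density estimate (KDE) replaces every data point by a bump and averages the bumps.
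In several dimensions the user must choose the width, the shape and the orientation of the bump, and these choices are recorded in a bandwidth matrix \cite{WJ}.
For an invertible $d\times d$ matrix $T$ and a finite set $P\subset\R^d$, we write
\[
g_T(v)=e^{-\norm{T^{-1}v}^2},\qquad \Gb_{P,T}(x)=\frac1{\abs P}\sum_{p\in P}g_T(x-p).
\]
A coreset is a small nonempty subset $Q\subset P$ to be used in place of $P$.
Its error for the matrix $T$ is
\[
\err_T(P,Q)=\sup_{x\in\R^d}\abs{\Gb_{P,T}(x)-\Gb_{Q,T}(x)}.
\]

The matrix is often unknown when the data are compressed.
It may be selected later by comparing many candidates, or it may vary with the query $x$ in order to follow a ridge in the data.
A linear change of the features also changes $T$.
This leads to the following problem.
\begin{flushleft}
\emph{We must choose $Q\subset P$ before the bandwidth matrix is known.
For a given size of $Q$, how small can $\err_T(P,Q)$ be for all $T$ simultaneously?}
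\end{flushleft}
Throughout, $d\ge2$ is a constant.
The constants $c,C$ and those hidden in $O(\cdot)$, $\Theta(\cdot)$ and $\lesssim$ depend only on $d$, unless we say otherwise.

\subsection{Known results}

Table~\ref{tbl:compare} lists the bounds closest to ours.

\begin{table}[ht]
\centering
\begin{tabular}{|r|c|c|}
\hline
Paper & Matrices covered & Size for error $\eps$\\
\hline
Phillips \cite{Phillips} & one & $O((\eps^{-2}\log\frac1\eps)^{d/(d+2)})$\\
Phillips and Tai \cite{PT18} & one & $O(\eps^{-1}\log^d\frac1\eps)$\\
Phillips and Tai \cite{PT20} & one & $O(\eps^{-1}\log^{1/2}\frac1\eps)$\\
Tai \cite{Tai} & one & $O(\eps^{-1})$\\
Via ellipsoids \cite{JKPV,MWW} & all & $O((\eps^{-2}\log\frac1\eps)^{d/(d+1)})$\\
\hline
\textbf{This paper} & condition number $\le K$ & $\Theta(\min\{K^{(d-1)/2}\eps^{-1},\eps^{-2d/(d+1)}\})$\\
\hline
\end{tabular}
\caption{Coreset sizes for the Gaussian kernel in constant dimension.\label{tbl:compare}}
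\end{table}

When $T$ is fixed, a change of coordinates makes it the identity.
For this case Phillips \cite{Phillips} colored the pairs of a geometric matching, and he observed the lower bound $\Omega(1/\eps)$.
Phillips and Tai first reduced the problem to axis-parallel boxes \cite{PT18}.
They then applied Banaszczyk's theorem \cite{Ban} to the feature vectors of the kernel \cite{PT20}.
Tai \cite{Tai} removed the last logarithm and obtained size $O(1/\eps)$ in polynomial time.
His theorem is the one we strengthen.
The dependence on $d$, which we do not track, is studied in \cite{PT20,KarninLiberty,BR}.

Joshi, Kommaraju, Phillips and Venkatasubramanian \cite{JKPV} showed that an $\eps$-approximation for the super-level sets of a kernel is a coreset.
The super-level sets of $g_T$ are ellipsoids, so the dual shatter function bound of Matou\v{s}ek, Welzl and Wernisch \cite{MWW} gives one coreset for all matrices.
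Its size is polynomially larger than $1/\eps$, and the guarantee is no better for round kernels than for degenerate ones.

\subsection{Related works}

The discrepancy of $n$ points with respect to halfspaces is $\Theta(n^{1/2-1/(2d)})$ in the worst case, by results of Alexander \cite{Alexander} and Matou\v{s}ek \cite{Mat95}.
This exponent governs very thin Gaussians, and we adapt Matou\v{s}ek's chain decomposition to treat them.
Averaging a Fourier transform over rotations, as we do in the lower bound, is a classical method of Beck \cite{BC}.

Our colorings rest on the proof of the Koml\'os conjecture by Guo, Fang and Lu \cite{GFL}, in the form given by Karingula and Lovett \cite{KL}.
From it we derive a criterion in which each row has its own threshold.
It resembles the entropy condition for partial colorings \cite{Spencer,LM}, but it is checked column by column and yields a full coloring.

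\subsection{Our result}

Let $a_1\ge\dots\ge a_d$ be the singular values of $T$, and put
\[
\kappa(T)=\frac{a_1}{a_d},\qquad V(T)=\prod_{i=1}^d\frac{a_i}{a_d},\qquad \rho(T)=\frac{a_1}{a_{d-1}}.
\]
Thus $\kappa$ is the condition number, and $V$ measures the volume of the bump in units of its thickness.
The ratio $\rho$ measures how far the bump is from a round slab.
All three equal $1$ when $T$ is a multiple of the identity.

\begin{theorem}\label{thm:main}
For every finite $P\subset\R^d$ and $0<\eps<1$ there is a subset $Q\subset P$ of size $O(1/\eps)$ such that, for every invertible matrix $T$,
\[
\err_T(P,Q)\le\min\Big\{\eps\sqrt{V(T)\big(1+\log\rho(T)+\log\log(e\kappa(T))\big)},\ \ \eps^{\frac{d+1}{2d}}\Big\}.
\]
\end{theorem}

The case $T=I$ is the size bound of \cite{Tai}.
Next we ask for the same error on a whole class of matrices.
Let $N_K(\eps)$ be the least $N$ such that every finite $P\subset\R^d$ has a subset $Q$ of size at most $N$ with $\err_T(P,Q)\le\eps$ whenever $\kappa(T)\le K$.

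\begin{theorem}\label{thm:cond}
For all $1\le K\le\infty$ and $0<\eps<1$,
\[
N_K(\eps)=\Theta\big(\min\{K^{(d-1)/2}/\eps,\ \eps^{-2d/(d+1)}\}\big).
\]
When $K$ is a constant, such a subset of size $O(1/\eps)$ can be found deterministically in time polynomial in $\abs P$.
\end{theorem}

Time is counted in the unit-cost real-RAM model, with $\exp$, $\log$ and rounding allowed.
For unbounded condition numbers our upper bounds are existence statements.

Finally, we let the permitted error be an arbitrary function of the shape of $T$.
A \emph{shape} is an integer vector $s$ with $s_1\ge\dots\ge s_d=0$.
The matrix $T$ has shape $s$ if $s_i=\lfloor\log_2(a_i/a_d)\rfloor$ for all $i$.
For a shape $s$ and a set $\Sh$ of shapes, let
\[
V_s=2^{s_1+\dots+s_d},\qquad \rho_s=2^{s_1-s_{d-1}},\qquad W(\Sh)=\sum_{s\in\Sh}\rho_s .
\]
A \emph{profile} is a function $\psi$ from shapes to $(0,\infty]$ that is not identically $\infty$.
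Let $N_\psi(\eps)$ be the least $N$ such that every finite $P$ has a subset $Q$ of size at most $N$ with
\[
\err_T(P,Q)\le\eps\sqrt{V_s}\,\psi(s)\qquad\text{for every shape $s$ and every $T$ of shape $s$.}
\]
Define
\[
\Gamma(\psi)=\sup_{t>0}\ \frac1t\sqrt{\log\big(1+W(\{s:\psi(s)\le t\})\big)}\ \in(0,\infty].
\]

\begin{theorem}\label{thm:profile}
For every profile $\psi$ we have $N_\psi(\eps)\le1+C\,\Gamma(\psi)/\eps$ for all $\eps>0$, and
\[
\liminf_{\eps\to0}\ \eps N_\psi(\eps)\ge c\,\Gamma(\psi).
\]
\end{theorem}

This shows that no term of Theorem~\ref{thm:main} can be dropped.
Suppose that subsets of size $O(1/\eps)$ attain the profile $\psi$, so that $\Gamma(\psi)=O(1)$.
A single shape then gives $\psi(s)\gtrsim\sqrt{1+\log\rho_s}$ for every $s$.
The slab shapes $(i,\dots,i,0)$ with $0\le i\le l$ give $\psi\gtrsim\sqrt{\log(2+l)}$ for at least one of them, which accounts for the term $\log\log(e\kappa)$.
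The exponent $\frac{d+1}{2d}$ is optimal by Theorem~\ref{thm:cond}.

\section{Preliminaries}

For a coloring $\sigma:P\to\{-1,+1\}$, the signed discrepancy is
\[
\D_{\sigma,T}(x)=\sum_{p\in P}\sigma(p)g_T(x-p).
\]
If the set $P_+$ of points colored $+1$ is exactly half of $P$, then
\begin{equation}\label{eq:half}
\err_T(P,P_+)=\norm{\D_{\sigma,T}}_\infty/\abs P .
\end{equation}
As in the earlier work, we obtain a coreset by halving repeatedly.

We use the following results.
Here $\tv$ is the total variation distance between the laws of two random vectors.

\begin{theorem}[{\cite[Lemmas 1.4 and 4.1]{KL}, following \cite{GFL}}]\label{thm:kl}\leavevmode
\begin{enumerate}
\item[(a)] Let $X$ be a finitely supported random vector in $\R^m$ with mean zero.
If $\tv(X,X+6w_j)\le\frac13$ for $j=1,\dots,n$, then there are signs $y_j$ such that $\sum_jy_jw_j$ lies in the convex hull of the support of $X$.
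\item[(b)] There is a symmetric random vector $Z$ in $[-6,6]^m$, with a density, such that $\tv(Z,Z+w)\le\norm w/\sqrt{12}$ for all $w\in\R^m$.
\end{enumerate}
\end{theorem}

\begin{theorem}[\cite{GFLalg}]\label{thm:alg}
Given a matrix $M$ whose columns have Euclidean norm at most $1$, a sign vector $y$ with $\norm{My}_\infty=O(1)$ can be found deterministically in polynomial time in the unit-cost real-RAM model.
\end{theorem}

\begin{theorem}[{Packing lemma \cite{Haussler}; see \cite[Chapter 5]{MatBook}}]\label{thm:pack}
Let $Y\subset\R^d$ be finite and $0<\delta\le\abs Y$.
A family of subsets of $Y$ cut out by closed halfspaces, any two of which differ in more than $\delta$ points, has $O((\abs Y/\delta)^d)$ members.
\end{theorem}

\section{Proof overview}

\subparagraph{The factor $\sqrt V$}
A Gaussian of thickness $a_d$ has norm at most $\sqrt{V(T)}$ in the feature space of the isotropic Gaussian of width $a_d$.
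All shapes and orientations of one thickness can therefore share the same feature vectors.
If the signed sum of these vectors behaved like a standard Gaussian vector, each query would have discrepancy about $\sqrt V$.

\subparagraph{Handling all scales}
There are infinitely many thicknesses, and a point cannot pay for a feature vector at each one.
We match the points greedily and give the two points of a pair opposite colors.
At thicknesses above the length of a pair, the difference of its feature vectors decays geometrically.
At smaller thicknesses we use the fact that the endpoints of long pairs are well separated, so that a Gaussian meets few of them.

\subparagraph{Handling all orientations}
A union bound over the queries would cost a factor depending on $\abs P$.
Our balancing criterion pays only for the queries that a single pair influences.
A shape has at most about $V\rho^{d^2}$ distinct orientations.
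Dividing the queries by $\sqrt V$ cancels the factor $V$ in this count, and what remains is paid for under a square root of a logarithm.
This explains the formula for $\Gamma$.

\subparagraph{The lower bound}
A grid has many more large subsets than small ones, so some coreset is shared by a large family of inputs.
We show that a Gaussian tells two of these inputs apart.
The test vectors are randomly rotated wave packets, which are bounded combinations of Gaussians.
Their second moments give the factor $\sqrt V$.
Their fourth moments are small when many packets overlap in frequency without being parallel, and an exponential reweighting turns this into the logarithmic factor.

\section{Proofs}

We state the lemmas here and deduce the theorems from them.
The lemmas are proved in the appendix.
For a shape $s$, let $D_s=\operatorname{diag}(2^{s_1},\dots,2^{s_d})$.
We also put $\gamma=\frac{d-1}{2d}$.

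\subsection{Useful lemmas}\label{sec:useful}

Let $J$ be a finite set of columns.
A \emph{system} is a countable family of rows $M_\alpha\in\R^J$ with thresholds $b_\alpha\ge1$, together with a factorization $M_\alpha(j)=\inner{u_\alpha}{v_j}$ in a real Hilbert space, where $\norm{u_\alpha}\le1$.
The \emph{load} of column $j$ is
\[
\norm{v_j}^2+\sum_\alpha M_\alpha(j)^2e^{-b_\alpha^2/2}.
\]
Systems are merged by taking the direct sum of their Hilbert spaces, and then their loads add.
Two factorizations need no geometry.
In the \emph{column factorization}, the $u_\alpha$ are orthonormal and $v_j$ is the $j$-th column.
In the \emph{row factorization}, which is available when all rows have norm at most $1$, we take $u_\alpha=M_\alpha$ and $v_j=e_j$.

\begin{lemma}\label{lem:balance}
If every column of a system has load at most $A$, then there is $y\in\{-1,+1\}^J$ with $\abs{\inner{M_\alpha}{y}}\le180\sqrt A\,b_\alpha$ for all $\alpha$.
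\end{lemma}

The next lemma reduces all Gaussians of one shape to a discrete family.

\begin{lemma}\label{lem:net}
There are a constant $\eta>0$ and, for every shape $s$, a set $\mathcal U_s$ of $O(V_s\rho_s^{d^2})$ orthogonal matrices with the following property.
For $k\in\Z$ let
\[
\F_{s,k}=\big\{p\mapsto g_{T}(x-p)\ :\ T=2^kUD_s,\ U\in\mathcal U_s,\ x\in\eta T\Z^d\big\}.
\]
Then, for every coloring $\sigma$ of a finite set $P$ and every $T$ of shape $s$,
\[
\norm{\D_{\sigma,T}}_\infty\lesssim\sup_{k\in\Z}\ \sup_{f\in\F_{s,k}}\Big|\sum_{p\in P}\sigma(p)f(p)\Big|.
\]
\end{lemma}

We need one estimate for sums over points and one for sums over queries.

\begin{lemma}\label{lem:sums}\leavevmode
\begin{enumerate}
\item[(a)] If $f\in\F_{s,k}$ and the points of $Y$ are at pairwise distances greater than $2^{k+h}$, then
$\sum_{p\in Y}f(p)\lesssim\prod_{i=1}^d\max\{1,2^{s_i-h}\}$.
\item[(b)] For all $p,q\in\R^d$,
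$\sum_{f\in\F_{s,k}}(f(p)-f(q))^2\lesssim V_s\rho_s^{d^2}\min\{1,4^{-k}\norm{p-q}^2\}$.
\end{enumerate}
\end{lemma}

\subsection{Construction of the coreset}\label{sec:upper}

Let $P$ have an even number $n$ of points.
Match them by repeatedly removing a closest pair.
Denote the pairs by $(p_j,q_j)$, $j\in J$, and their lengths by $\ell_j$.
The lengths are nondecreasing in the order of removal, so for every $t>0$
\begin{equation}\label{eq:sep}
\text{the endpoints of the pairs with $\ell_j>t$ are at pairwise distances greater than $t$.}
\end{equation}
A sign vector $y\in\{-1,+1\}^J$ defines a balanced coloring by $\sigma(p_j)=y_j$ and $\sigma(q_j)=-y_j$.
For $B\ge1$, we call $y$ \emph{$B$-good} for a system if $\abs{\inner{M_\alpha}y}\le Bb_\alpha$ for all $\alpha$.
We build one system for each term in the minimum of Theorem~\ref{thm:main}.

\begin{lemma}\label{lem:local}
Let $\Gamma(\psi)\le1$.
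There is a system with loads $O(1)$ such that every $B$-good $y$ satisfies $\norm{\D_{\sigma,T}}_\infty\lesssim B\sqrt{V_s}\,\psi(s)$ for every shape $s$ and every $T$ of shape $s$.
\end{lemma}

\begin{lemma}\label{lem:cap}
There is a system with loads $O(1)$ such that every $B$-good $y$ satisfies $\norm{\D_{\sigma,T}}_\infty\lesssim Bn^\gamma$ for every $T$.
\end{lemma}

Merging the two systems and halving gives the general upper bound.

\begin{lemma}\label{lem:upper}
Let $\Gamma(\psi)<\infty$.
For every finite $P$ and every integer $N\ge1$ there is a subset $Q$ of size at most $N$ such that, for every shape $s$ and every $T$ of shape $s$,
\[
\err_T(P,Q)\lesssim\frac1N\min\big\{\Gamma(\psi)\sqrt{V_s}\,\psi(s),\ N^\gamma\big\}.
\]
\end{lemma}

\subsection{Lower bound}\label{sec:lower}

Fix a finite nonempty set $\Sh$ of shapes.
Let $\kappa_\Sh=\max_{s\in\Sh}2^{s_1}$, and let $\mathcal T$ be the set of matrices $UD_s$ with $U$ orthogonal and $s\in\Sh$.
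Note that $UD_s$ has shape $s$, that $V(UD_s)=V_s$, and that $\kappa(UD_s)=2^{s_1}$.
Let $\Omega=\{1,\dots,R\}^d$ and $n=R^d$, where $R\ge C_0\kappa_\Sh$ is an integer and $C_0$ is a sufficiently large constant.
We regard $\R^\Omega$ as a subspace of $\ell_2(\Z^d)$, and for $y\in\R^\Omega$ we put
\[
\norm y_{\Sh}=\sup_{T\in\mathcal T}\ \sup_{x\in\R^d}\ \frac1{\sqrt{V(T)}}\Big|\sum_{p\in\Omega}y(p)g_T(x-p)\Big|.
\]

\begin{lemma}\label{lem:packet}
There are a number $L\ge1$ with $\log(2L)\gtrsim\log(1+W(\Sh))$ and a random unit vector $r\in\ell_2(\Z^d)$ with the following properties, where $r'$ is an independent copy of $r$.
\begin{enumerate}
\item[(a)] $\abs{\inner yr}\lesssim\norm y_\Sh$ for all $y\in\R^\Omega$ and all values of $r$.
\item[(b)] $\E\sum_{p\in\Omega}r(p)^2\gtrsim1$.
\item[(c)] $\E\inner r{r'}^2\lesssim1/n$ and $\E\inner r{r'}^4\lesssim1/(nL)$.
\end{enumerate}
\end{lemma}

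These properties force every large family of sign vectors to have a large diameter.

\begin{lemma}\label{lem:diam}
There is a constant $\delta>0$ such that every $\mathcal A\subset\{-1,+1\}^\Omega$ with $\abs{\mathcal A}\ge2^ne^{-\delta n}$ contains $z,z'$ with $\norm{z-z'}_\Sh\gtrsim\sqrt{\log(1+W(\Sh))}$.
\end{lemma}

Counting the possible coresets then gives the lower bound.

\begin{lemma}\label{lem:lower}
For every $N\ge1$ there is a finite set $P\subset\R^d$ such that every nonempty $Q\subset P$ of size at most $N$ satisfies
\[
\sup_{T\in\mathcal T}\frac{\err_T(P,Q)}{\sqrt{V(T)}}\gtrsim\frac{\sqrt{\log(1+W(\Sh))}}{N+\kappa_\Sh^d}.
\]
\end{lemma}

\subsection{Proofs of the theorems}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\psi(s)^2=1+\log\rho_s+\log(1+s_1)$.
If $\psi(s)\le t$, then $t\ge1$, and both $\rho_s$ and $1+s_1$ are at most $e^{t^2}$.
There are at most $e^{(d-1)t^2}$ such shapes.
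Hence $W(\{\psi\le t\})\le e^{dt^2}$ and $\Gamma(\psi)=O(1)$.

If $T$ has shape $s$, then $V_s\le V(T)$, $\rho_s\le2\rho(T)$ and $1+s_1\le2\log(e\kappa(T))$.
Apply Lemma~\ref{lem:upper} with $N=\lceil C/\eps\rceil$ for a large constant $C$, and note that $1-\gamma=\frac{d+1}{2d}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cond}]
The second term in Lemma~\ref{lem:upper} gives $N_K(\eps)\lesssim\eps^{-2d/(d+1)}$.
For finite $K$, let $\psi(s)^2=K^{d-1}/V_s$ if $2^{s_1}\le K$, and let $\psi(s)=\infty$ otherwise.
If $\psi(s)\le t$, then $t\ge1$ and $1\le K/2^{s_i}\le t^2$ for all $i<d$.
Hence $W(\{\psi\le t\})\le t^2(1+2\log_2t)^{d-1}$ and $\Gamma(\psi)=O(1)$.
The first term in Lemma~\ref{lem:upper} now gives $N_K(\eps)\lesssim K^{(d-1)/2}/\eps$.

For the lower bound let $N=N_K(\eps)$, and let $2^l$ be the largest power of two not exceeding $\min\{K,N^{1/d}\}$.
Lemma~\ref{lem:lower} with $\Sh=\{(l,\dots,l,0)\}$ gives
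\[
\eps\gtrsim2^{l(d-1)/2}/N\gtrsim\min\big\{K^{(d-1)/2}/N,\ N^{-(d+1)/(2d)}\big\},
\]
which is the claimed bound on $N$.

Now let $K$ be a constant, and let implicit constants depend on it.
Use the system built in the proof of Lemma~\ref{lem:local} for the profile $\Gamma(\psi)\psi$.
It involves $O(1)$ shapes and orientations, and its thresholds are $O(1)$.
Since its loads are $O(1)$, its columns have norm $O(1)$.
Rows whose entries are all below $1/n$ in absolute value can be ignored.
Consider a row that comes from $f\in\F_{s,k}$ and has a larger entry in column $j$.
Then $\abs{k-\log_2\ell_j}=O(\log n)$, and the center of $f$ is within $O(\sqrt{\log n})$ lattice steps of $p_j$ or $q_j$.
So we can list $O(n\log^{O(1)}n)$ rows that include all the relevant ones.
Theorem~\ref{thm:alg} finds an $O(1)$-good sign vector in polynomial time.
We use it in each halving step of the proof of Lemma~\ref{lem:upper}.
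\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:profile}]
The upper bound follows from Lemma~\ref{lem:upper}.
For the lower bound, fix $t>0$ and a finite nonempty set $\Sh\subset\{\psi\le t\}$.
Lemma~\ref{lem:lower} gives
\[
\eps t\,\big(N_\psi(\eps)+\kappa_\Sh^d\big)\gtrsim\sqrt{\log(1+W(\Sh))}.
\]
Let $\eps\to0$, and then take the supremum over $\Sh$ and $t$.
\end{proof}

\section{Conclusion and discussion}

In constant dimension, a coreset of size $O(1/\eps)$ can be chosen before the bandwidth matrix is known.
The scale of the matrix costs nothing, and Theorem~\ref{thm:profile} determines the cost of its shape.
Since our upper bounds do not change when $T$ is rescaled, they can be integrated over scales.
The same subsets therefore work for every kernel $\int_0^\infty e^{-t\norm{T^{-1}v}^2}d\mu(t)$ with $\mu$ a probability measure.
This includes the anisotropic Laplace, Mat\'ern and Cauchy kernels.

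Three questions are not settled here.
First, a polynomial-time version of Lemma~\ref{lem:balance} is the missing step toward an algorithm for unbounded condition numbers.
Second, Theorem~\ref{thm:cond} is sharp for every $\eps$, but the lower bound in Theorem~\ref{thm:profile} is asymptotic.
For one long thin tube in $\R^3$ and its similar copies, we do not know the optimal size at every accuracy.
Third, it would be interesting to determine the joint dependence on $K$ and $d$.

\appendix

\section{Omitted proofs}

\subsection{Proofs in Section~\ref{sec:useful}}

\begin{proof}[Proof of Lemma~\ref{lem:balance}]
After dividing the $v_j$ and the rows by $\sqrt A$, we may assume $A=1$.
There are finitely many sign vectors, so it suffices to treat finitely many rows, say $m$.
We may then take the Hilbert space to be finite-dimensional.
Let $G$ be a standard Gaussian vector in it.
Let $Y(G)\in\R^m$ be the vector whose coordinate $\alpha$ is $\inner{u_\alpha}G$ clipped to $[-b_\alpha-1,b_\alpha+1]$.
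Put $X=Y(G)+Z$, where $Z$ is from Theorem~\ref{thm:kl}(b) and is independent of $G$.
Then $X$ is symmetric, has a density, and satisfies $\abs{X_\alpha}\le b_\alpha+7$.

Let $M^{(j)}\in\R^m$ be the $j$-th column, and put
\[
\Delta=Y(G)+\tfrac13M^{(j)}-Y(G+\tfrac13v_j).
\]
Clipping is nondecreasing and $1$-Lipschitz, so $\abs{\Delta_\alpha}\le\frac13\abs{M_\alpha(j)}$.
Since $\abs{M_\alpha(j)}\le1$, we have $\Delta_\alpha=0$ unless $\abs{\inner{u_\alpha}G}>b_\alpha$.
That event has probability at most $e^{-b_\alpha^2/2}$.
The load bound therefore gives $\E\norm\Delta^2\le\frac19$.
Compare both $X$ and $X+\frac13M^{(j)}$ with $Y(G+\frac13v_j)+Z$, conditioning on $G$ in the second comparison.
This gives
\[
\tv(X,X+\tfrac13M^{(j)})\le\tv(G,G+\tfrac13v_j)+\frac{\E\norm\Delta}{\sqrt{12}}\le\frac1{3\sqrt{2\pi}}+\frac1{3\sqrt{12}}<\frac13 .
\]

Translation is continuous in $L_1$.
So there are rational vectors $w_j$ with $\norm{w_j-M^{(j)}/18}_\infty\le1/\abs J$ and $\tv(X,X+6w_j)\le\frac13$.
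Round $X$ to the nearest point of a grid $\frac1q\Z^m$ that contains all the $w_j$, where $q$ is a positive integer.
The result is symmetric and finitely supported, and its coordinate $\alpha$ is at most $b_\alpha+8$ in absolute value.
Rounding commutes with the shifts $6w_j$ almost surely, so the total variation bounds persist.
Theorem~\ref{thm:kl}(a) gives signs with $\abs{\inner{M_\alpha}y}\le18(b_\alpha+9)\le180b_\alpha$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:net}]
\emph{Orientations.}
Let $\mathcal N$ be the set of orthogonal $U$ with $\norm{D_s^{-1}U^{\pm1}D_s}\le2$ in operator norm.
It contains $\exp(X)$ for every antisymmetric $X$ with $\abs{X_{ij}}\le c2^{-\abs{s_i-s_j}}$, where $c$ is a small constant, because the entries of $D_s^{-1}XD_s$ are then at most $c$ in absolute value.
The exponential map is a diffeomorphism near $0$, so the Haar measure of $\mathcal N$ is at least a constant times
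\[
\prod_{i<j}2^{s_j-s_i}=V_s^{-1}\prod_{i<j<d}2^{s_j-s_i}\ge V_s^{-1}\rho_s^{-d^2}.
\]
Let $\mathcal U_s$ be a maximal set whose translates $U\mathcal N$ are disjoint.
It has the stated size.
For every orthogonal $U$, some $U'\in\mathcal U_s$ has $U^{-1}U'\in\mathcal N\mathcal N^{-1}$, and hence $\norm{D_s^{-1}U^{-1}U'D_s}\le4$.

Let $T$ have shape $s$.
Since $g_T$ depends only on $TT^\top$, we may assume $T=U\operatorname{diag}(a_1,\dots,a_d)$.
Choose $k$ with $2^k\le a_d<2^{k+1}$, so that $2^{k+s_i}\le a_i<2^{k+s_i+2}$.
The matrix $T'=2^{k-2}U'D_s$ satisfies $\norm{T^{-1}T'}\le1$ and $\abs{\det T}\le16^d\abs{\det T'}$.
The first inequality says that $TT^\top-T'T'^\top$ is positive semidefinite.
Therefore $g_T/\abs{\det T}$ is the convolution of $g_{T'}/\abs{\det T'}$ with a Gaussian probability measure, possibly degenerate.
It follows that $\norm{\D_{\sigma,T}}_\infty\le16^d\norm{\D_{\sigma,T'}}_\infty$.

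\emph{Centers.}
The function $g_I$ is a constant multiple of $g_{I/2}*g_{\sqrt3I/2}$.
Differentiating the second factor shows that, for any $T$, the function $z\mapsto\D_{\sigma,T}(Tz)$ has Lipschitz constant $O(\norm{\D_{\sigma,T/2}}_\infty)$.
For a small enough constant $\eta$ we obtain
\[
\norm{\D_{\sigma,T}}_\infty\le\sup_{x\in\eta T\Z^d}\abs{\D_{\sigma,T}(x)}+\tfrac12\norm{\D_{\sigma,T/2}}_\infty .
\]
Take the supremum over $T=2^kUD_s$ with $k\in\Z$ and $U\in\mathcal U_s$.
It is at most $\abs P$, so the last term can be absorbed into the left side.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sums}]
(a) Tile $\R^d$ by cubes of side $2^{k+h}/\sqrt d$ aligned with the axes of $f$.
Each cube contains at most one point of $Y$.
The sum over the cubes of the maximum of $f$ is a product of $d$ one-dimensional sums, and the $i$-th of them is $O(1+2^{s_i-h})$.

(b) The map $z\mapsto(g_I(x-z))_{x\in\eta\Z^d}$ from $\R^d$ to $\ell_2$ is bounded and has bounded derivative.
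For $T=2^kUD_s$ we have $\norm{T^{-1}(p-q)}\le2^{-k}\norm{p-q}$.
So each $U\in\mathcal U_s$ contributes $O(\min\{1,4^{-k}\norm{p-q}^2\})$.
\end{proof}

\subsection{Proofs in Section~\ref{sec:upper}}

\begin{proof}[Proof of Lemma~\ref{lem:local}]
We ignore the shapes with $\psi(s)=\infty$.
Since $\Gamma(\psi)\le1$, we have $1+\rho_s\le e^{\psi(s)^2}$, and at most $e^{t^2}$ shapes have $\psi(s)\le t$.
In particular $\psi(s)\ge\sqrt{\log2}$.
Put $b_s=2d\,\psi(s)\ge1$.
Then
\begin{equation}\label{eq:budget}
\sum_s\rho_s^{d^2}e^{-b_s^2/2}\le\sum_se^{-2\psi(s)^2}\le\sum_{i\ge1}e^{i}e^{-2(i-1)}=O(1).
\end{equation}
For $f\in\F_{s,k}$ write $\partial_jf=f(p_j)-f(q_j)$.
By Lemma~\ref{lem:net} it suffices to bound $\sum_jy_j\partial_jf$.
We split this sum according to the length of the pair.

\emph{Short pairs: $\ell_j\le2^k$.}
Introduce the row
\[
M_f(j)=V_s^{-1/2}\,\partial_jf\cdot\mathbf 1[\ell_j\le2^k]
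\]
with threshold $b_s$.
To factor these rows, let $\mu_k=N(0,2\cdot4^{-k}I)$, and view the complex space $L_2(\mu_k)$ as a real Hilbert space.
Let $\phi_k(p)$ be the function $\omega\mapsto e^{i\inner\omega p}$ in it.
Then
\[
\norm{\phi_k(p_j)-\phi_k(q_j)}^2=2-2e^{-\ell_j^2/4^k}\le2\ell_j^2/4^k .
\]
Hence $v_j=\bigoplus_{k:\,2^k\ge\ell_j}(\phi_k(p_j)-\phi_k(q_j))$ has squared norm at most $\frac83$.

Write $f(p)=g_T(x-p)$ with $T=2^kUD_s$, and let $\mu_T=N(0,2(TT^\top)^{-1})$.
The characteristic function of $\mu_T$ is $g_T$.
So $f(p)=\inner{u}{\phi_k(p)}$ for $u=\frac{d\mu_T}{d\mu_k}\,\phi_k(x)$.
All singular values of $T$ are at least $2^k$, so $\frac{d\mu_T}{d\mu_k}$ is largest at the origin, where it equals $V_s$.
Thus $\norm u^2=\int\frac{d\mu_T}{d\mu_k}\,d\mu_T\le V_s$.
Placing $u/\sqrt{V_s}$ in the $k$-th summand gives the required factorization.
By Lemma~\ref{lem:sums}(b) and \eqref{eq:budget}, the load of column $j$ is at most
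\[
\frac83+C\sum_s\rho_s^{d^2}e^{-b_s^2/2}\sum_{k:\,2^k\ge\ell_j}\frac{\ell_j^2}{4^k}=O(1).
\]
For a $B$-good $y$, the short pairs contribute at most $B\sqrt{V_s}\,b_s$.

\emph{Medium pairs: $2^k<\ell_j\le2^{k+s_1}$.}
For each integer $0\le h<s_1$, introduce the row
\[
M_{f,h}(j)=c\,2^{h/2}V_s^{-1/2}\,\partial_jf\cdot\mathbf 1[2^{k+h}<\ell_j\le2^{k+h+1}]
\]
with threshold $b_s+2h$.
Since $0\le f\le1$, property \eqref{eq:sep} and Lemma~\ref{lem:sums}(a) give
\[
\sum_{j:\,\ell_j>2^{k+h}}(\partial_jf)^2\lesssim\prod_i\max\{1,2^{s_i-h}\}\le2^{-h}V_s .
\]
So these rows have norm at most $1$ when $c$ is small, and we use the row factorization for all of them together.
Given $j$ and $h$, only one value of $k$ produces nonzero entries in column $j$.
By Lemma~\ref{lem:sums}(b) and \eqref{eq:budget}, the load is at most
\[
1+C\sum_s\rho_s^{d^2}e^{-b_s^2/2}\sum_{h\ge0}2^he^{-2h^2}=O(1).
\]
For a $B$-good $y$, the medium pairs contribute at most
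\[
CB\sqrt{V_s}\sum_{h\ge0}2^{-h/2}(b_s+2h)\lesssim B\sqrt{V_s}\,b_s .
\]

\emph{Long pairs: $\ell_j>2^{k+s_1}$.}
By \eqref{eq:sep} and Lemma~\ref{lem:sums}(a) with $h=s_1$, these pairs contribute $O(1)$ whatever their signs are.

Merging the systems for short and medium pairs proves the lemma.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cap}]
\emph{Reduction to halfspaces.}
We use the classical decomposition into plane waves.
Let $\omega\sim N(0,2I)$ and $F(t)=\E\cos(t\norm\omega)$.
The length and the direction of $\omega$ are independent, so $g_I(v)=\E_\theta F(\inner\theta v)$ for a uniform unit vector $\theta$.
The derivative $F'(t)$ is a constant multiple of $\int_0^\infty a^de^{-a^2/4}\sin(ta)\,da$.
Two integrations by parts give $\abs{F'(t)}\lesssim\min\{1,t^{-2}\}$.
Also $F(t)\to0$ as $t\to-\infty$.
Hence
\[
g_T(x-p)=\E_\theta\int_\R F'(t)\,\mathbf 1\big[\inner\theta{T^{-1}(x-p)}\ge t\big]\,dt .
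\]
As a function of $p$, each indicator is that of a closed halfspace.
It therefore suffices to ensure that $\abs{\inner{w_H}y}\lesssim Bn^\gamma$ for every closed halfspace $H$, where $w_H(j)=\mathbf 1_H(p_j)-\mathbf 1_H(q_j)$.

\emph{A system for half of the columns.}
Let $J_0\subset J$ have $m\ge1$ elements, and consider the subsets that halfspaces cut from the $2m$ endpoints of these pairs.
For $i\ge0$, let $\mathcal H_i$ be a maximal family of such subsets that pairwise differ in more than $2m2^{-i}$ points.
Stop at the first $i$ with $2m2^{-i}<1$, when $\mathcal H_i$ contains all the subsets.
By Theorem~\ref{thm:pack}, $\abs{\mathcal H_i}\lesssim2^{id}$.
For $i\ge1$, link each member of $\mathcal H_i$ to a nearest member of $\mathcal H_{i-1}$.
Telescoping along the links writes the restriction of every $w_H$ to $J_0$ as $\sum_iw_i$ with $w_i\in\mathcal W_i$, where
\[
\abs{\mathcal W_i}\lesssim2^{id}\qquad\text{and}\qquad\norm w^2\le16m2^{-i}\quad\text{for }w\in\mathcal W_i .
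\]
Put $\lambda_i=2^{id}/m$.
Then $\norm w\le4m^\gamma\lambda_i^{-1/(2d)}$ for $w\in\mathcal W_i$, and $\frac1m\sum_{w\in\mathcal W_i}\norm w^2\lesssim m^{2\gamma}\lambda_i^{2\gamma}$.
We introduce a row for every $w\in\mathcal W_i$.
\begin{itemize}
\item If $\lambda_i\le1$, the row is $w/(m^\gamma\lambda_i^{\gamma/2})$ and its threshold is $1$.
We use the column factorization for these rows.
Their load, averaged over $J_0$, is $O(\sum_{\lambda_i\le1}\lambda_i^\gamma)=O(1)$.
\item If $\lambda_i>1$, the row is $w/(4m^\gamma\lambda_i^{-1/(2d)})$ and its threshold is $1+2\sqrt{\log\lambda_i}$.
We use the row factorization for all these rows together.
Their average load is $1+O(\sum_{\lambda_i>1}\lambda_i\cdot\lambda_i^{-2})=O(1)$.
\end{itemize}
By Markov's inequality, a set $J_1\subset J_0$ of at least $m/2$ columns has load $O(1)$.
Set the entries and the vectors $v_j$ of all other columns to zero.
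If $y$ is $B$-good for the resulting system, then for every $H$
\[
\Big|\sum_{j\in J_1}y_jw_H(j)\Big|\lesssim Bm^\gamma\Big(\sum_{\lambda_i\le1}\lambda_i^{\gamma/2}+\sum_{\lambda_i>1}\lambda_i^{-1/(2d)}\big(1+\sqrt{\log\lambda_i}\big)\Big)\lesssim Bm^\gamma .
\]

\emph{All columns.}
Start with $J_0=J$, repeat the construction on $J_0\setminus J_1$ until no column is left, and merge the systems.
Each column receives load from only one of them.
The number $m$ at least halves each time, so the bounds add up to $O(Bn^\gamma)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:upper}]
Since $\Gamma(a\psi)=\Gamma(\psi)/a$ for $a>0$, we may assume $\Gamma(\psi)=1$.
Then $\psi\ge\sqrt{\log2}$.
Suppose that the current set has $n>N$ points.
If $n$ is odd, delete one point, which changes every KDE by at most $1/n$.
Merge the systems of Lemmas~\ref{lem:local} and~\ref{lem:cap}, and take an $O(1)$-good sign vector from Lemma~\ref{lem:balance}.
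Keep the points colored $+1$.
By \eqref{eq:half}, this step changes the KDE for each $T$ of shape $s$ by
\[
O\big(\min\{\sqrt{V_s}\,\psi(s)/n,\ n^{\gamma-1}\}\big),
\]
and it leaves $\lfloor n/2\rfloor\ge1$ points.
Repeat until at most $N$ points remain.
The successive values of $n$ at least halve and all exceed $N$.
Summing the two geometric series gives the claim.
\end{proof}

\subsection{Proofs in Section~\ref{sec:lower}}

\begin{proof}[Proof of Lemma~\ref{lem:packet}]
\emph{The random shape.}
Let $\nu$ be the number of distinct values of $V_s$ on $\Sh$, let $\rho_*=\max_{s\in\Sh}\rho_s$, and put $L=\max\{\nu,\rho_*^{1/4}\}$.
A shape is determined by $V_s$ and the differences $s_i-s_{d-1}$ for $i\le d-2$.
Thus $W(\Sh)\le\rho_*\nu(1+\log_2\rho_*)^{d-2}$, and $\log(1+W(\Sh))\lesssim\log(2L)$.
If $L=\nu$, let $s$ be uniform among $\nu$ shapes of $\Sh$ with distinct values of $V_s$.
Otherwise let $s$ be a fixed shape of $\Sh$ with $\rho_s=\rho_*$.
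In the latter case $\rho_*>1$, so $d\ge3$.

\emph{The random vector.}
We use the convention $\hat\varphi(\omega)=\int\varphi(v)e^{-i\inner\omega v}dv$.
Fix a real even Schwartz function $\varphi$ with $\int\varphi^2=1$ whose Fourier transform is supported within distance $\frac1{10}$ of $\pm e_d$.
Let $U$ be a Haar-distributed orthogonal matrix and let $x$ be uniform in $[0,R]^d$, with $s,U,x$ independent.
Put
\[
T=UD_s,\qquad\varphi_T(v)=V_s^{-1/2}\varphi(T^{-1}v),\qquad r(p)=\varphi_T(x-p)\quad(p\in\Z^d).
\]
We have $\hat\varphi_T(\omega)=V_s^{1/2}\hat\varphi(D_sU^\top\omega)$.
Its support $S_T$ lies within distance $\frac1{10}$ of $\pm Ue_d$, and
\begin{equation}\label{eq:support}
\abs{\inner\omega{Ue_i}}\le2^{-s_i}/10\qquad\text{for }\omega\in S_T\text{ and }i<d .
\end{equation}
In particular $S_T$ has volume $O(1/V_s)$.
A product of two translated functions $\varphi_T$ and $\varphi_{T'}$ has Fourier support in the ball of radius $2.2<2\pi$.
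Poisson summation therefore gives
\[
\inner r{r'}=(\varphi_T*\varphi_{T'})(x-x'),\qquad\norm r=1 .
\]

(a) The function $\hat\varphi/\hat g_I$ is smooth and compactly supported, so $\varphi=g_I*\zeta$ for a Schwartz function $\zeta$.
Hence $r(p)=V_s^{-1/2}\int\zeta(z)g_T(x-Tz-p)\,dz$, and $\abs{\inner yr}\le\norm\zeta_1\norm y_\Sh$.

(b) If $p\in[R/4,3R/4]^d$ and $C_0$ is large, then
\[
n\,\E r(p)^2\ge\int_{\norm v\le R/(4\kappa_\Sh)}\varphi(v)^2dv\ge\tfrac12 .
\]
A constant fraction of the points of $\Omega$ lie in this cube.

(c) For fixed $\omega$ with $0.9\le\norm\omega\le1.1$, the vector $U^\top\omega$ is uniform on a sphere.
Its first $d-1$ coordinates have bounded density on the ball of radius $\frac1{10}$.
By \eqref{eq:support}, $\omega\in S_T$ has probability $O(1/V_s)$.
So for every $s$
\begin{equation}\label{eq:flat}
\E_U\abs{\hat\varphi_T(\omega)}^2\lesssim\mathbf 1[\norm\omega\le1.1].
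\end{equation}
The density of $x-x'$ is at most $1/n$.
By Plancherel's identity,
\begin{equation}\label{eq:second}
\E\big[\inner r{r'}^2\mid T,T'\big]\lesssim\frac1n\int\abs{\hat\varphi_T(\omega)}^2\abs{\hat\varphi_{T'}(\omega)}^2d\omega .
\end{equation}
Together with \eqref{eq:flat}, this proves the second moment bound.

For the fourth moment, define
\[
\tau(T,T')=\norm{\varphi_T*\varphi_{T'}}_\infty\le\min\big\{1,\ C\sqrt{V_sV_{s'}}\operatorname{vol}(S_T\cap S_{T'})\big\}.
\]
By \eqref{eq:second},
\begin{equation}\label{eq:fourth}
\E\inner r{r'}^4\lesssim\frac1n\int\E\big[\tau(T,T')^2\abs{\hat\varphi_T(\omega)}^2\abs{\hat\varphi_{T'}(\omega)}^2\big]d\omega .
\end{equation}

Suppose first that $L=\nu$.
We have $\tau^2\lesssim\min\{V_s/V_{s'},V_{s'}/V_s\}$, and this bound does not depend on the rotations.
Its mean is $O(1/\nu)$, because the $\nu$ values of $V_s$ are distinct powers of two.
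Now \eqref{eq:flat} and \eqref{eq:fourth} give the claim.

Suppose next that $s=s'$ is the fixed shape with $\rho_s=\rho_*$.
Let $\xi=\inner{U'e_1}{Ue_{d-1}}$.
By \eqref{eq:support}, every line in direction $Ue_{d-1}$ meets $S_{T'}$ in length $O(2^{-s_1}/\abs\xi)$.
The projection of $S_T$ along this direction has $(d-1)$-dimensional volume $O(2^{s_{d-1}}/V_s)$.
Hence $\tau\lesssim1/(\rho_*\abs\xi)$.

Fix $\omega$ in \eqref{eq:fourth}, and multiply $U'$ on the left by an independent uniformly random orthogonal map that fixes $\omega$.
This changes neither the law of $U'$ nor the value $\hat\varphi_{T'}(\omega)$.
Condition on $U$ and the original $U'$, and assume $\omega\in S_T\cap S_{T'}$, since otherwise the integrand vanishes.
By \eqref{eq:support}, the components of $U'e_1$ and $Ue_{d-1}$ along $\omega$ have length at most $\frac19$.
So $\xi$ is distributed as $\xi_0+\xi_1\theta_1$, where $\xi_0$ and $\xi_1\ge\frac{80}{81}$ are fixed and $\theta_1$ is a coordinate of a uniform unit vector in $\R^{d-1}$.
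The variable $\theta_1$ has the arcsine law if $d=3$ and a bounded density if $d>3$.
In both cases $\Pr[\abs\xi\le t]\lesssim\sqrt t$.
Taking $t=\rho_*^{-1/2}$, we see that the conditional mean of $\tau^2$ is $O(\rho_*^{-1/4}+\rho_*^{-1})=O(1/L)$.
Again \eqref{eq:flat} and \eqref{eq:fourth} give the claim.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:diam}]
Take $r$ and $L$ from Lemma~\ref{lem:packet}.
Let $G=(G(p))_{p\in\Z^d}$ consist of independent standard Gaussians, independent of $r$.
For each value of $r$, the variable $\inner Gr$ is a standard Gaussian.
Put
\[
H_0=n\,\E_r[\inner Gr\,r].
\]
By Lemma~\ref{lem:packet}(c), $\E\norm{H_0}^2=n^2\E\inner r{r'}^2\lesssim n$.

\emph{A difference that correlates with $H_0$.}
Let $\sigma\in\{-1,+1\}^\Omega$ be the vector of signs of $G$ on $\Omega$.
By Lemma~\ref{lem:packet}(b),
\[
\E\inner\sigma{H_0}=\sqrt{2/\pi}\ n\,\E\sum_{p\in\Omega}r(p)^2\ge3c_0n
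\]
for a constant $c_0>0$.
Let $z\in\mathcal A$ be nearest to $\sigma$ in Hamming distance, and let $h$ be the mean of this distance.
The bounded differences inequality gives $e^{-\delta n}\le\Pr[\sigma\in\mathcal A]\le e^{-2h^2/n}$.
Thus $\E\norm{z-\sigma}^2=4h\le4n\sqrt\delta$.
Fix $z'\in\mathcal A$ and let $y=z-z'$.
Since $\E\inner{z'}{H_0}=0$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:corr}
\E\inner y{H_0}\ge3c_0n-C\delta^{1/4}n\ge2c_0n
\end{equation}
when $\delta$ is a small enough constant.

\emph{A cheaper representation of $H_0$.}
Let $\beta^2=c_1\log(2L)$, where $0<c_1\le\frac12$ is a constant to be chosen.
Define
\[
\chi(t)=\beta^{-1}e^{-\beta^2/2}\sinh(\beta t),\qquad H=n\,\E_r[\chi(\inner Gr)\,r].
\]
For standard jointly Gaussian variables $X,X'$ with correlation $a$, direct computation gives
\[
\E\abs{\chi(X)}\le\beta^{-1},\qquad\E[\chi(X)X']=a,\qquad\E[\chi(X)\chi(X')]=\beta^{-2}\sinh(\beta^2a).
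\]
Apply these with $a=\inner r{r'}\in[-1,1]$.
The Taylor series of $\sinh$ and Lemma~\ref{lem:packet}(c) yield
\[
\E\norm{H-H_0}^2=n^2\,\E\big[a\big(\beta^{-2}\sinh(\beta^2a)-a\big)\big]\le n^2\beta^4e^{\beta^2}\,\E a^4\lesssim n\,c_1^2\,\frac{\log^2(2L)\sqrt{2L}}L\lesssim c_1^2n .
\]
Since $\norm y\le2\sqrt n$, a small enough $c_1$ makes $\E\abs{\inner y{H-H_0}}\le c_0n$.
With \eqref{eq:corr} and Lemma~\ref{lem:packet}(a), we conclude that
\[
c_0n\le\E\inner yH\le n\,\E\big[\abs{\chi(\inner Gr)}\,\abs{\inner yr}\big]\lesssim\frac n\beta\max_{z\in\mathcal A}\norm{z-z'}_\Sh .
\]
This proves the lemma, because $\beta^2\gtrsim\log(1+W(\Sh))$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:lower}]
Take $\delta$ from Lemma~\ref{lem:diam}, and choose a constant $0<\delta'<\frac12$ with $(e/\delta')^{\delta'}\le e^{\delta/2}$.
Choose an even $R\ge C_0\kappa_\Sh$ such that $n=R^d$ satisfies
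\[
\delta'n\ge N,\qquad n+1\le e^{\delta n/2},\qquad n\lesssim N+\kappa_\Sh^d .
\]
For every $P\subset\Omega$ of size $n/2$, choose a nonempty subset $Q_P\subset P$ of size at most $N$ that minimizes $\sup_{T\in\mathcal T}\err_T(P,Q_P)/\sqrt{V(T)}$.
Let $\eps_*$ be the largest of these minima.

There are at least $2^n/(n+1)\ge2^ne^{-\delta n/2}$ sets $P$, and at most $(e/\delta')^{\delta'n}\le e^{\delta n/2}$ possible sets $Q_P$.
So at least $2^ne^{-\delta n}$ sets $P$ share the same $Q_P$.
Let $\mathcal A$ consist of their sign vectors $2\cdot\mathbf 1_P-1$.
If $z,z'\in\mathcal A$ correspond to $P,P'$, then
\[
\sum_{p\in\Omega}(z(p)-z'(p))\,g_T(x-p)=n\big(\Gb_{P,T}(x)-\Gb_{P',T}(x)\big).
\]
Comparing both estimates with that of the common coreset gives $\norm{z-z'}_\Sh\le2n\eps_*$.
By Lemma~\ref{lem:diam}, $\eps_*\gtrsim\sqrt{\log(1+W(\Sh))}/n$.
A set $P$ that attains $\eps_*$ has the required property.
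\end{proof}

\end{document}
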